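\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\cA_{\rm sa}}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Proof}{\par\noindent{\em Proof:\/} }
\newcommand{\End}{\hspace*{\fill}$\Box$\par\medskip}

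\begin{document}
\begin{center}
\textbf{\Large A short proof of the complete Pythagorean and\\[1mm]
projection theorems for quantum states}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small\textbf{\emph{Abstract --}}
Weis extended the Pythagorean theorem and the projection theorem of
information geometry to all states of a C*-subalgebra of ${\rm Mat}(n,\bC)$.
The exponential family has to be enlarged for this, and the enlarged family
is its closure in the reverse information topology. We give a short proof of
these results and of the underlying theorem on information topologies.
A single sequence, obtained from a quadratically penalized problem, reaches
the projection of an arbitrary state. No perturbation theory, mean value
chart or induction over faces is needed. The only property of the relative
entropy that we import is Klein's inequality.}

\tableofcontents

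\section{Introduction}

If a state $\rho$ has the same mean values as a member $\sigma$ of an
exponential family $\cE$, then a one-line computation gives the Pythagorean
identity of the relative entropy, and $\sigma$ is the member of $\cE$ closest
to $\rho$, see e.g.\ \cite{AN}. On the boundary of the set of mean values
there is no such member. For probability vectors on a finite set it suffices
to close $\cE$ in norm, see e.g.\ \cite{Cs2,DDL,CM}. For density matrices the
norm closure can contain several states with the same mean values, and the
identity can fail on it, as examples of Weis and Knauf \cite{WK} show.

Weis \cite{We1} found the correct statement. He attaches to each non-empty
face of the set of mean values an exponential family in a compressed algebra.
Both theorems hold on the union $\ext(\cE)$ of these families, and this union
is the closure of $\cE$ in a topology defined by the relative entropy. His
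proof starts from $\ext(\cE)$. It establishes Wichmann's mean value chart
\cite{Wi} on every face and assembles the charts by lattice isomorphisms. It
then follows a chain of faces, each exposed in the previous one, with one
geodesic limit for every step. The limits, and the continuity properties of
the relative entropy, rest on perturbation theory. The later articles
\cite{We3,WKAZ} quote the result from there.

Among related results, Ji \cite[Theorem~3.1]{Ji} gives a duality theorem of
similar shape for matrix Bregman divergences, again by perturbation bounds for
eigenvalues and eigenprojections. Sreekumar and Weinberger \cite{SW} treat the
Pythagorean theorem for mixture families with non-self-adjoint constraints.
Dymetman \cite{Dy} derives the classical theorems from one identity, in the
case where $\cE$ has a member with the given mean values.

We start from the closure instead, and we meet the faces only at the end.
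There are three steps.
\begin{enumerate}[1.]
\item
If $S(\sigma,\tau_i)\to0$ then $S(\rho,\tau_i)\to S(\rho,\sigma)$ for every
$\rho$. The reason is that $-\tr\rho\log\tau$ is affine in $\rho$ and lower
semi-continuous in $\tau$.
\item
With a quadratic penalty on the parameter, the relative entropy from $\rho$
always has a minimizer on $\cE$. As the penalty vanishes, the minimizers
approach a state of the closure with the mean values of $\rho$.
\item
By the first step, linear relations valid on $\cE$ pass to the closure. This
yields the Pythagorean identity and then the description by faces.
\end{enumerate}
The theorems are due to Weis, and the devices in steps 1 and 2 are known from
other settings, see Remarks~\ref{rem:lsc} and~\ref{rem:ridge}. What we
contribute is the proof assembled from them.

The results are stated in \S\ref{sec:results}. Step 1 is carried out in
\S\ref{sec:analysis}. It is used in \S\ref{sec:topo} for the topologies and,
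independently, in \S\ref{sec:exp} for exponential families. We compare the two
proofs in \S\ref{sec:comments}.

\section{Information topologies and extended families}
\label{sec:results}

Here we collect the definitions of \cite{We1} and state the two theorems.

\subsection{States and the relative entropy}

Throughout, $\cA\neq\{0\}$ is a C*-subalgebra of ${\rm Mat}(n,\bC)$. Its
identity $\id$ need not be the identity matrix, and invertibility refers to
$\cA$. The space $\sa$ of self-adjoint elements carries the inner product
$\langle a,b\rangle=\tr(ab)$ with norm $\|\cdot\|$, and the order $\preceq$ of
the positive semi-definite cone. The {\it state space} is the compact convex
set
\[
\cS:=\{\rho\in\cA\mid\rho\succeq0,\ \tr\rho=1\}.
\]
We write $s(\rho)\in\cA$ for the projection onto the range of $\rho$. For a
projection $p\in\cA$ we put
\[
\bF(p):=\{\rho\in\cS\mid s(\rho)\preceq p\},\qquad
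\cS_p:=\{\rho\in\cS\mid s(\rho)=p\}.
\]
A {\it face} of a convex set is a convex subset which contains both endpoints
of every open segment of the set that it meets. The set $\bF(p)$ is a face of
$\cS$, being the zero set of the non-negative function
$\langle\,\cdot\,,\id-p\rangle$. All faces of $\cS$ have this form and $\cS_p$
is the relative interior of $\bF(p)$, see e.g.\ \cite{AS}. We use this last
fact only in the wording of Theorem~\ref{thm:top}.4.

For $a\succeq0$, the matrix $\log a$ is formed by taking logarithms of the
non-zero eigenvalues, and it is zero on the kernel of $a$. The {\it von Neumann
entropy} $S(\rho):=-\langle\rho,\log\rho\rangle$ is continuous on $\cS$,
because $x\log x$ is continuous on $[0,1]$. The {\it relative entropy} is
\[
S(\rho,\sigma):=\langle\rho,\log\rho-\log\sigma\rangle
\quad\text{if }s(\rho)\preceq s(\sigma),
\qquad S(\rho,\sigma):=\infty\quad\text{otherwise}.
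\]
{\it Klein's inequality} \cite[\S11.3]{NC} states that $S(\rho,\sigma)\geq0$,
with equality if and only if $\rho=\sigma$. We use it without further mention.

\subsection{The I-topology and the rI-topology}

\begin{Def}
Put $S^{\rm I}(\rho,\sigma):=S(\sigma,\rho)$ and
$S^{\rm rI}(\rho,\sigma):=S(\rho,\sigma)$, and let
$\omega\in\{{\rm I},{\rm rI}\}$. A sequence $(\tau_i)$ in $\cS$
{\it $\omega$-converges} to $\sigma\in\cS$ if $S^\omega(\sigma,\tau_i)\to0$.
The {\it $\omega$-topology} $\cT^\omega$ consists of the sets $V\subset\cS$
such that every sequence which $\omega$-converges to a point of $V$ lies
eventually in $V$. The {\it open $\omega$-disk} about $\rho$ of radius
$\epsilon\in(0,\infty]$ is $\{\sigma\in\cS\mid
S^\omega(\rho,\sigma)<\epsilon\}$, and the {\it closed $\omega$-disk} is
defined with $\leq$. For $X\subset\cS$ let
\[
\cl^\omega(X):=\{\rho\in\cS\mid
\textstyle\inf_{\tau\in X}S^\omega(\rho,\tau)=0\}.
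\]
\end{Def}

The following is Theorem~5.18 in \cite{We1}. Its second part fails to have the
same proof for probability measures on a countably infinite set, where the
disks are not a base of any topology \cite{Cs1}.

\begin{Thm}[Information topologies]\label{thm:top}~
\begin{enumerate}[1.]
\item
For every $\rho\in\cS$ the map $S^\omega(\rho,\cdot):\cS\to[0,\infty]$ is
$\cT^\omega$ continuous. Open $\omega$-disks are open, closed $\omega$-disks
are closed, and the open $\omega$-disks about $\rho$ are a base at $\rho$. In
particular $\cT^\omega$ is first countable.
\item
Convergence of sequences in $\cT^\omega$ is $\omega$-convergence. The
$\cT^\omega$ closure of $X\subset\cS$ is $\cl^\omega(X)$, and the subspace
topology of $X$ is the one defined by $\omega$-convergence within $X$.
\item
The norm topology $\cT^{\|\cdot\|}$ satisfies
$\cT^{\|\cdot\|}\subset\cT^{\rm rI}\subset\cT^{\rm I}$. In particular
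$\cT^\omega$ is Hausdorff.
\item
The connected components of $\cT^{\rm I}$ are the relative interiors $\cS_p$,
$p\neq0$, of the non-empty faces of $\cS$. On each of them $\cT^{\rm I}$ is
the norm topology.
\item
In $\cT^{\rm rI}$ the invertible states are dense and $\cS$ is connected.
\end{enumerate}
\end{Thm}

\subsection{The extension of an exponential family}

Fix a non-empty affine subspace $\Theta\subset\sa$. Let $U:=\Theta-\Theta$ and
let $\pi_U:\sa\to U$ be the orthogonal projection.

\begin{Def}
For a non-zero projection $p\in\cA$ and $\theta\in\sa$ put
\[
R_p(\theta):=p\,e^{p\theta p}/\tr(p\,e^{p\theta p}),\qquad
\cE_p:=R_p(\Theta).
\]
We abbreviate $R:=R_\id$. The {\it exponential family} of $\Theta$ is
$\cE:=R(\Theta)$, and the {\it mean value set} is $\bM(U):=\pi_U(\cS)$. Let
$\cP^U$ be the set of projections $p\in\cA$ such that
$\bF(p)=\{\rho\in\cS\mid\pi_U(\rho)\in G\}$ for some face $G$ of $\bM(U)$. The
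{\it extension} of $\cE$ is
\[
\ext(\cE):=\textstyle\bigcup_{p\in\cP^U\setminus\{0\}}\cE_p\,.
\]
\end{Def}

Taking logarithms, we can also write
\begin{equation}\label{eq:Ep}
\cE_p=\{\sigma\in\cS_p\mid\log\sigma\in p\Theta p+\bR p\}.
\end{equation}
The main theorem comprises Lemma~6.9 and Theorems~6.12 and~6.16 in \cite{We1}.

\begin{Thm}[Complete Pythagorean and projection theorem]\label{thm:main}~
\begin{enumerate}[1.]
\item
We have $\ext(\cE)=\cl^{\rm rI}(\cE)$, and $\pi_U$ maps this set bijectively
onto $\bM(U)$. So each $\rho\in\cS$ determines a unique
$\pi_\cE(\rho)\in\ext(\cE)$ with $\rho-\pi_\cE(\rho)\perp U$.
\item
For all $\rho\in\cS$ and $\tau\in\ext(\cE)$,
\[
S(\rho,\tau)=S(\rho,\pi_\cE(\rho))+S(\pi_\cE(\rho),\tau).
\]
\item
For all $\rho\in\cS$,
\[
\inf_{\tau\in\cE}S(\rho,\tau)=\min_{\tau\in\ext(\cE)}S(\rho,\tau)
=S(\rho,\pi_\cE(\rho)).
\]
The state $\pi_\cE(\rho)$ is the only local minimizer of $S(\rho,\cdot)$ on
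$\ext(\cE)$, in the norm topology and also in the rI-topology.
\end{enumerate}
\end{Thm}

In \cite{We1} local minimizers are taken in the norm topology. The version for
the finer rI-topology is stronger and needs no extra work.

\section{Analysis of the relative entropy}
\label{sec:analysis}

This section prepares both proofs. Its one lemma takes the place of
perturbation theory.

\subsection{The cross entropy}

Let $\tau=\sum_\lambda\lambda q_\lambda$ be the spectral decomposition of a
state in $\cA$, with $\sum_\lambda q_\lambda=\id$. With $-\log0=\infty$ and
$0\cdot\infty=0$, the {\it cross entropy} of $\rho\in\cS$ and $\tau$ is
\[
H(\rho,\tau):=\sum_\lambda\langle\rho,q_\lambda\rangle(-\log\lambda)
=\sup_{\epsilon>0}\,\langle\rho,-\log(\tau+\epsilon\id)\rangle
\;\in\;[0,\infty].
\]
It equals $-\langle\rho,\log\tau\rangle$ if $s(\rho)\preceq s(\tau)$ and
$\infty$ otherwise, so
\[
S(\rho,\tau)=H(\rho,\tau)-S(\rho).
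\]
The first formula for $H$ shows that it is affine in $\rho$. The second shows
that $H$, and hence the relative entropy, is lower semi-continuous on
$\cS\times\cS$ in norm. It follows that
\begin{equation}\label{eq:norm}
S^\omega(\sigma,\tau_i)\to0\quad\implies\quad\|\tau_i-\sigma\|\to0.
\end{equation}
Indeed, $\cS$ is compact and every accumulation point $\tau$ of $(\tau_i)$
satisfies $S^\omega(\sigma,\tau)=0$.

\subsection{Continuity along rI-convergent sequences}

\begin{Lem}\label{lem:cont}
Let $\rho,\sigma,\tau_i\in\cS$ and $S(\sigma,\tau_i)\to0$. Then
$S(\rho,\tau_i)\to S(\rho,\sigma)$ in $[0,\infty]$.
\end{Lem}
\Proof
We show $H(\rho,\tau_i)\to H(\rho,\sigma)$. By (\ref{eq:norm}) and lower
semi-continuity,
\begin{equation}\label{eq:liminf}
\liminf_i H(\eta,\tau_i)\geq H(\eta,\sigma)\qquad\text{for all }\eta\in\cS.
\end{equation}
This suffices if $H(\rho,\sigma)=\infty$. Otherwise $s(\rho)\preceq s(\sigma)$.
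If $t$ is half the least non-zero eigenvalue of $\sigma$, then
$t\rho\preceq\sigma$, so $\sigma=t\rho+(1-t)\eta$ for a state $\eta$ with
$s(\eta)\preceq s(\sigma)$. By assumption
\[
tH(\rho,\tau_i)+(1-t)H(\eta,\tau_i)=H(\sigma,\tau_i)
\;\longrightarrow\;
H(\sigma,\sigma)=tH(\rho,\sigma)+(1-t)H(\eta,\sigma)<\infty.
\]
Now (\ref{eq:liminf}) for $\eta$ gives
$\limsup_iH(\rho,\tau_i)\leq H(\rho,\sigma)$, and (\ref{eq:liminf}) for $\rho$
gives the reverse bound.
\End

\begin{Rem}[Earlier results]\label{rem:lsc}
The statement is in \cite[\S4.3 and \S5.2]{We1}, where it is proved with
resolvent estimates. The principle used above is that two lower
semi-continuous functions converge separately if their sum converges to its
finite value at the limit. Shirokov has applied it systematically to entropic
quantities \cite[\S4.1]{Sh1}. See also \cite[\S5.1.2]{Sh2} for dominated
convergence of the relative entropy in infinite dimensions.
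\end{Rem}

\section{Information topologies}
\label{sec:topo}

We prove Theorem~\ref{thm:top}, beginning with a description of I-convergence.

\begin{Lem}\label{lem:I}
We have $S(\tau_i,\sigma)\to0$ if and only if $\tau_i\to\sigma$ in norm and
$s(\tau_i)=s(\sigma)$ for large $i$. In this case
$S(\tau_i,\rho)\to S(\sigma,\rho)$ for all $\rho\in\cS$, and
$S(\sigma,\tau_i)\to0$.
\end{Lem}
\Proof
If $S(\tau_i,\sigma)\to0$, then $\tau_i\to\sigma$ by (\ref{eq:norm}) and
$s(\tau_i)\preceq s(\sigma)$ for large $i$. The rank is lower semi-continuous,
so $s(\tau_i)=s(\sigma)$ for large $i$. The remaining claims hold because the
relative entropy is norm continuous on each set $\cS_p\times\cS_q$. There it is
either identically $\infty$ or equal to
$(\eta,\tau)\mapsto\langle\eta,\log\eta-\log\tau\rangle$, and $\log$ is
continuous on $\cS_p$ and on $\cS_q$.
\End

\noindent{\em Proof of Theorem~\ref{thm:top}:\/}
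{\it Part 1.} By Lemmas~\ref{lem:cont} and~\ref{lem:I}, the map
$S^\omega(\rho,\cdot)$ is continuous along $\omega$-convergent sequences. So
preimages of open sets belong to $\cT^\omega$. This proves continuity and the
claims about open and closed disks. Let $\rho\in V\in\cT^\omega$. If $V$
contained no open disk about $\rho$, there would be $\tau_i\notin V$ with
$S^\omega(\rho,\tau_i)<1/i$, contrary to the definition of $\cT^\omega$. Hence
the disks of radii $1/i$ are a base at $\rho$.

{\it Part 2.} The first two claims are read off from this base. The argument
of part~1 also applies within $X$. So the open disks about $\rho\in X$,
intersected with $X$, are a base at $\rho$ for both topologies on $X$.

{\it Part 3.} I-convergence implies rI-convergence by Lemma~\ref{lem:I}, and
rI-convergence implies norm convergence by (\ref{eq:norm}).

{\it Part 4.} The sets $\cS_p$ partition $\cS$. By Lemma~\ref{lem:I} and
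part~2 they are $\cT^{\rm I}$ open and carry the norm topology. They are
convex, hence connected.

{\it Part 5.} For $0<t<1$ the state $\rho_t:=(1-t)\rho+t\id/\tr\id$ is
invertible and commutes with $\rho$. Comparing eigenvalues gives
$S(\rho,\rho_t)\leq-\log(1-t)$, so $\cS_\id$ is $\cT^{\rm rI}$ dense. It is
$\cT^{\rm rI}$ connected by parts 3 and 4, and so is its closure $\cS$.
\End

\section{Exponential families}
\label{sec:exp}

We prove Theorem~\ref{thm:main}. Put $\cC:=\cl^{\rm rI}(\cE)$ and call
$K(\rho):=\cS\cap(\rho+U^\perp)$ the {\it fiber} of $\rho\in\cS$. We work with
$\cC$ and identify it with $\ext(\cE)$ in \S\ref{sec:ext}.

For $\theta\in\sa$ let $F(\theta):=\log\tr(\id e^\theta)$. Then
$\log R(\theta)=\theta-F(\theta)\id$, so that
\begin{equation}\label{eq:SR}
S(\rho,R(\theta))=F(\theta)-\langle\rho,\theta\rangle-S(\rho).
\end{equation}
Differentiating the exponential series under the trace shows
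$\nabla F(\theta)=R(\theta)$.

\subsection{A penalized approximation}

\begin{Lem}\label{lem:exist}
Every fiber meets $\cC$.
\end{Lem}
\Proof
Let $\rho\in\cS$. Fix $\theta_0\in\Theta$ and put $\tau_0:=R(\theta_0)$. For
$k=1,2,\ldots$ the function
\begin{equation}\label{eq:ridge}
U\to\bR,\qquad u\mapsto S(\rho,R(\theta_0+u))+\tfrac1{2k}\|u\|^2
\end{equation}
is smooth and at least $\tfrac1{2k}\|u\|^2$, so it has a minimizer $u_k$. Put
$\tau_k:=R(\theta_0+u_k)\in\cE$. By (\ref{eq:SR}), the vanishing of the
gradient at $u_k$ means
\[
u_k=k\,\pi_U(\rho-\tau_k).
\]
Let $\eta\in K(\rho)$. Since $\log\tau_k-\log\tau_0\in u_k+\bR\id$ and
$\tr(\eta-\tau_k)=0$, we obtain
\begin{equation}\label{eq:key}
\begin{split}
S(\eta,\tau_0)-S(\eta,\tau_k)-S(\tau_k,\tau_0)
&=\langle\eta-\tau_k,\log\tau_k-\log\tau_0\rangle\\
&=\langle\eta-\tau_k,u_k\rangle
\;=\;k\,\|\pi_U(\rho-\tau_k)\|^2.
\end{split}
\end{equation}
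We use this identity twice. For $\eta=\rho$ it gives
$\|\pi_U(\rho-\tau_k)\|^2\leq S(\rho,\tau_0)/k$. Hence the limit $\sigma$ of
any norm convergent subsequence of $(\tau_k)$ lies in $K(\rho)$. For
$\eta=\sigma$ it gives
\begin{equation}\label{eq:bound}
S(\sigma,\tau_k)\leq S(\sigma,\tau_0)-S(\tau_k,\tau_0).
\end{equation}
As $\tau_0$ is invertible, $S(\cdot,\tau_0)$ is norm continuous, and the
right-hand side tends to zero along the subsequence. Thus $\sigma\in\cC$.
\End

\begin{Rem}[Earlier results]\label{rem:ridge}
For probability distributions, (\ref{eq:ridge}) is the maximum-likelihood
problem with a Gaussian prior. Its duality with entropy maximization under
relaxed constraints is well known, see Dud\'ik, Phillips and Schapire
\cite{DPS}. The first equality in (\ref{eq:key}) is the usual three-point
identity. For our purpose the sign of the last term in (\ref{eq:key}) is
decisive, because it turns norm convergence into rI-convergence.
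\end{Rem}

\subsection{The Complete Pythagorean theorem}

The next argument follows the classical pattern of passing to the closure by
continuity, as in \cite{DDL}. Lemma~\ref{lem:cont} provides the continuity.

\begin{Pro}\label{pro:pyth}
Each fiber $K(\rho)$ contains exactly one state $\sigma\in\cC$. It satisfies
$s(\rho)\preceq s(\sigma)$ and
\begin{equation}\label{eq:pyth}
S(\rho,\tau)=S(\rho,\sigma)+S(\sigma,\tau)\qquad\text{for all }\tau\in\cC.
\end{equation}
\end{Pro}
\Proof
Choose $\sigma\in K(\rho)\cap\cC$ by Lemma~\ref{lem:exist}. Since
$\rho-\sigma\perp U$, the real number
$c:=S(\sigma)-S(\rho)-\langle\rho-\sigma,\theta\rangle$ is the same for all
$\theta\in\Theta$. By (\ref{eq:SR}),
\[
S(\rho,\tau)=c+S(\sigma,\tau)
\]
holds for all $\tau\in\cE$. Lemma~\ref{lem:cont}, applied to both sides,
extends this equation to all $\tau\in\cC$. The choice $\tau=\sigma$ shows
$S(\rho,\sigma)=c<\infty$, which proves $s(\rho)\preceq s(\sigma)$ and
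(\ref{eq:pyth}). If also $\sigma'\in K(\rho)\cap\cC$, then (\ref{eq:pyth})
with $\sigma'$ in place of both $\rho$ and $\tau$ reads
$0=S(\sigma',\sigma)+S(\sigma,\sigma')$. Hence $\sigma'=\sigma$.
\End

From now on $\pi_\cE(\rho)$ denotes this state $\sigma$. It depends only on the
fiber of $\rho$.

\subsection{The extension is the rI-closure}
\label{sec:ext}

\begin{Pro}\label{pro:ext}
We have $\cC=\ext(\cE)$.
\end{Pro}
\Proof
{\it A projection $p\in\cA$ lies in $\cP^U$ if and only if $\bF(p)$ is a union
of fibers.} Necessity is part of the definition. If $\bF(p)$ is a union of
fibers, it is the preimage in $\cS$ of the convex set $G:=\pi_U(\bF(p))$.
Suppose $(1-t)\pi_U(\rho)+t\pi_U(\eta)\in G$ for states $\rho,\eta$ and
$0<t<1$. Then $(1-t)\rho+t\eta$ lies in the face $\bF(p)$, and so do $\rho$ and
$\eta$. Hence $G$ is a face of $\bM(U)$.

{\it The inclusion $\cC\subset\ext(\cE)$.} Let $\sigma\in\cC$ and
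$p:=s(\sigma)$. For $\rho\in\bF(p)$, equation (\ref{eq:pyth}) gives
$S(\pi_\cE(\rho),\sigma)\leq S(\rho,\sigma)<\infty$. So every
$\eta\in K(\rho)$ satisfies $s(\eta)\preceq s(\pi_\cE(\rho))\preceq p$, by
Proposition~\ref{pro:pyth}. Thus $\bF(p)$ is a union of fibers and $p\in\cP^U$.

Choose $\tau_i\in\cE$ with $S(\sigma,\tau_i)\to0$. Lemma~\ref{lem:cont} shows
$\langle\rho,\log\tau_i\rangle\to\langle\rho,\log\sigma\rangle$ for all
$\rho\in\bF(p)$. These states span $p\sa p$, so
$p(\log\tau_i)p\to\log\sigma$. The terms of this sequence lie in the affine
space $p\Theta p+\bR p$, which is closed. Hence $\sigma\in\cE_p$ by
(\ref{eq:Ep}).

{\it The inclusion $\ext(\cE)\subset\cC$.} Let $p\in\cP^U\setminus\{0\}$,
$\rho\in\cE_p$ and $\sigma:=\pi_\cE(\rho)$. We have
$p=s(\rho)\preceq s(\sigma)$ by Proposition~\ref{pro:pyth}, and
$s(\sigma)\preceq p$ because $\bF(p)$ contains $K(\rho)$. So $s(\sigma)=p$, and
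$\sigma\in\cE_p$ by the previous paragraph. By (\ref{eq:Ep}) there is $u\in U$
with $\log\rho-\log\sigma\in pup+\bR p$. Therefore
\[
S(\rho,\sigma)+S(\sigma,\rho)
=\langle\rho-\sigma,\log\rho-\log\sigma\rangle
=\langle\rho-\sigma,u\rangle=0,
\]
and $\rho=\sigma\in\cC$.
\End

Propositions~\ref{pro:pyth} and~\ref{pro:ext} prove parts 1 and 2 of
Theorem~\ref{thm:main}.

\subsection{The Complete projection theorem}

\noindent{\em Proof of Theorem~\ref{thm:main}.3:\/}
Let $\sigma:=\pi_\cE(\rho)$. By (\ref{eq:pyth}), $\sigma$ minimizes
$S(\rho,\cdot)$ on $\cC=\ext(\cE)$. Since $\inf_{\tau\in\cE}S(\sigma,\tau)=0$,
the same equation gives $\inf_{\tau\in\cE}S(\rho,\tau)=S(\rho,\sigma)$.

Let $\tau\in\cC$ and $\tau\neq\sigma$. We find states in $\cC$ which
rI-converge to $\tau$ and at which $S(\rho,\cdot)$ is smaller than at $\tau$.
By (\ref{eq:norm}) they also converge in norm, so $\tau$ is not a local
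minimizer in either topology. If $S(\rho,\tau)=\infty$, any sequence in $\cE$
which rI-converges to $\tau$ will do. Otherwise, for $0<t<1$, put
\[
\rho_t:=(1-t)\tau+t\rho,\qquad\tau_t:=\pi_\cE(\rho_t).
\]
As $\tau_t$ minimizes $S(\rho_t,\cdot)$ on $\cC$, we have
$H(\rho_t,\tau_t)\leq H(\rho_t,\tau)$. We expand both sides, using that $H$ is
affine in its first argument, and subtract $(1-t)S(\tau)+tS(\rho)$. The result
is
\[
(1-t)\,S(\tau,\tau_t)+t\,S(\rho,\tau_t)\leq t\,S(\rho,\tau).
\]
In particular $S(\tau,\tau_t)\to0$ for $t\to0$. Since $\tau\neq\sigma$, we have
$\pi_U(\tau)\neq\pi_U(\rho)$, so $\pi_U(\tau_t)=\pi_U(\rho_t)\neq\pi_U(\tau)$.
Thus $S(\tau,\tau_t)>0$, and the inequality forces
$S(\rho,\tau_t)<S(\rho,\tau)$.
\End

We record two consequences. The first is Weis's solution of the
maximum-entropy problem \cite[\S3.4]{We1}.

\begin{Cor}\label{cor:end}
Let $\rho\in\cS$.
\begin{enumerate}[1.]
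\item
If $\Theta=U$, then $\pi_\cE(\rho)$ is the unique maximizer of the von Neumann
entropy on $K(\rho)$.
\item
For arbitrary $\Theta$, the whole sequence $(\tau_k)$ defined by
(\ref{eq:ridge}) rI-converges to $\pi_\cE(\rho)$.
\end{enumerate}
\end{Cor}
\Proof
Let $\sigma:=\pi_\cE(\rho)$. If $\Theta=U$, then (\ref{eq:pyth}) with
$\tau=R(0)=\id/\tr\id$ gives $S(\sigma)-S(\eta)=S(\eta,\sigma)$ for all
$\eta\in K(\rho)$. This proves part~1. By the proof of Lemma~\ref{lem:exist},
every norm accumulation point of $(\tau_k)$ lies in
$K(\rho)\cap\cC=\{\sigma\}$. So $\tau_k\to\sigma$ in norm, and
(\ref{eq:bound}) proves part~2.
\End

\section{Comments on the proof}
\label{sec:comments}

In \cite{We1} the boundary is approached along e-geodesics, the images under
$R$ of straight lines in $\Theta$. Their limits miss the relative interiors of
non-exposed faces of $\bM(U)$, which is why chains of faces enter there
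\cite[\S3.6]{We1}. The parameters $\theta_0+u_k$ in Lemma~\ref{lem:exist} are
not confined to a line, and Corollary~\ref{cor:end}.2 holds whichever face
contains $\pi_U(\rho)$. Building on \cite{We1}, Weis has shown that curves
with linearly varying mean values also reach the whole extension
\cite[Theorem~5.10]{We2}. The curve $t\mapsto\tau_t$ in the proof of
Theorem~\ref{thm:main}.3 is of this kind.

The bijection onto $\bM(U)$ is obtained here for all mean values at once, so
Wichmann's theorem on interior mean values is not an input. The resolvent
estimates, the limits of e-geodesics, the BKM-metric, the inverse function
theorem and the lattice isomorphisms of \cite{We1} are not used either, nor
are Pinsker's inequality and the joint convexity of the relative entropy. Some
of these tools give information beyond Theorems~\ref{thm:top}
and~\ref{thm:main}, such as the real analyticity of the mean value chart and an
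algorithm for $\cP^U$. For these matters, for the commutativity criteria and
for the applications to quantum correlations we refer to \cite{We1}.

\begin{thebibliography}{WKAZ}

\bibitem[AS]{AS} E.\,M.\ Alfsen and F.\,W.\ Shultz,
{\it State Spaces of Operator Algebras}, Birkh\"auser (2001).

\bibitem[AN]{AN} S.\ Amari and H.\ Nagaoka,
{\it Methods of Information Geometry}, AMS Translations of Mathematical
Monographs {\bf 191} (2000).

\bibitem[Cs1]{Cs1} I.\ Csisz\'ar,
{\it On topological properties of f-divergences},
Studia Sci.\ Math.\ Hungar.\ {\bf 2} 329--339 (1967).

\bibitem[Cs2]{Cs2} I.\ Csisz\'ar,
{\it I-divergence geometry of probability distributions and minimization
problems}, Ann.\ Probab.\ {\bf 3} 146--158 (1975).

\bibitem[CM]{CM} I.\ Csisz\'ar and F.\ Mat\'u\v s,
{\it Information projections revisited},
IEEE Trans.\ Inf.\ Theory {\bf 49} 1474--1490 (2003).

\bibitem[DDL]{DDL} S.\ Della Pietra, V.\ Della Pietra and J.\ Lafferty,
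{\it Inducing features of random fields},
IEEE Trans.\ Pattern Anal.\ Mach.\ Intell.\ {\bf 19} 380--393 (1997).

\bibitem[DPS]{DPS} M.\ Dud\'ik, S.\,J.\ Phillips and R.\,E.\ Schapire,
{\it Maximum entropy density estimation with generalized regularization and an
application to species distribution modeling},
J.\ Mach.\ Learn.\ Res.\ {\bf 8} 1217--1260 (2007).

\bibitem[Dy]{Dy} M.\ Dymetman,
{\it Exponential families from a single KL identity},
arXiv:2604.28036 (2026).

\bibitem[Ji]{Ji} Z.\ Ji,
{\it Classical and quantum iterative optimization algorithms based on matrix
Legendre-Bregman projections}, arXiv:2209.14185 (2022).

\bibitem[NC]{NC} M.\,A.\ Nielsen and I.\,L.\ Chuang,
{\it Quantum Computation and Quantum Information},
Cambridge University Press (2000).

\bibitem[Sh1]{Sh1} M.\,E.\ Shirokov,
{\it Continuity of characteristics of composite quantum systems},
arXiv:2201.11477 (2022).

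\bibitem[Sh2]{Sh2} M.\,E.\ Shirokov,
{\it Convergence conditions for the quantum relative entropy and other
applications of the generalized quantum Dini lemma}, arXiv:2205.09108 (2022).

\bibitem[SW]{SW} S.\ Sreekumar and N.\ Weinberger,
{\it Quantum maximum likelihood prediction via Hilbert space embeddings},
arXiv:2602.18364 (2026).

\bibitem[We1]{We1} S.\ Weis,
{\it Information topologies on non-commutative state spaces},
J.\ Convex Anal.\ {\bf 21} 339--399 (2014); arXiv:1003.5671.

\bibitem[We2]{We2} S.\ Weis,
{\it Continuity of the maximum-entropy inference},
Comm.\ Math.\ Phys.\ {\bf 330} 1263--1292 (2014).

\bibitem[We3]{We3} S.\ Weis,
{\it The MaxEnt extension of a quantum Gibbs family, convex geometry and
geodesics}, arXiv:1411.0015 (2014).

\bibitem[WK]{WK} S.\ Weis and A.\ Knauf,
{\it Entropy distance: New quantum phenomena},
J.\ Math.\ Phys.\ {\bf 53} 102206 (2012).

\bibitem[WKAZ]{WKAZ} S.\ Weis, A.\ Knauf, N.\ Ay and M.-J.\ Zhao,
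{\it Maximizing the divergence from a hierarchical model of quantum states},
arXiv:1406.0833 (2014).

\bibitem[Wi]{Wi} E.\,H.\ Wichmann,
{\it Density matrices arising from incomplete measurements},
J.\ Math.\ Phys.\ {\bf 4} 884--896 (1963).

\end{thebibliography}
\end{document}
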